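\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1in,bottom=1.25in,left=1.25in,right=1.25in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\diff}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}

\begin{document}

\title{An elementary approach to the law of the terminal value in a branching stable process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $W$ be the terminal value of the additive martingale of the branching random walk driven by a unit Poisson process on the quadrant. Yang computed the moment-generating function of $W$ and the logarithmic asymptotics of both tails. We give a short proof of this theorem that uses only calculus and basic facts on martingales and Poisson processes. The two tails are read off from the first generation, with no Tauberian theorem. The same arguments give the tails for a one-parameter family of such walks.
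\end{abstract}

{\small\noindent\textit{2020 Mathematics Subject Classification:} Primary 60G44; 60J80}

\section{Introduction}\label{se1}

Let $(\mathbf Z_n)_{n\geqslant0}$ be a branching random walk on $\mathbb R^d$ issued from one particle at the origin. Here $\mathbf Z_n$ records the positions in generation $n$, and each particle places its children around itself according to an independent copy of $\mathbf Z_1$. When $m(\theta)=\E\int e^{-\langle\theta,x\rangle}\mathbf Z_1(\diff x)$ is positive and finite,
\[
W_n(\theta)=m(\theta)^{-n}\int e^{-\langle\theta,x\rangle}\,\mathbf Z_n(\diff x)
\]
is a nonnegative martingale of mean $1$, called the additive martingale. Its almost sure limit is its \emph{terminal value}, and Biggins \cite{Biggins77} determined when this limit is non-degenerate.

The law of a terminal value is usually studied as a fixed point of a smoothing transform. In this way Liu \cite{Liu00} and Buraczewski \cite{B09} obtained conditions for a power-law right tail, and Liu \cite{Liu01} treated the left tail and absolute continuity. Iksanov and Jurek \cite{IJ02} studied the fixed points for weights generated by a Poisson process. Explicit formulas are rare.

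This paper concerns an explicit example due to Yang \cite{Yang23}. From now on, $\mathbf Z_1$ is a Poisson point process on $\mathbb R_+^2$ with Lebesgue intensity and $\theta=(1,1)$, so that $m(\theta)=1$. We write $W_n$ for the additive martingale, $W$ for its terminal value, and $\phi(r)=\E(e^{rW})$. Put $g(v)=\sqrt{2(e^v-v-1)}$ and
\[
r^*=\exp\left(\int_0^\infty\Big(\frac1{g(v)}-\frac{\mathbf 1_{\{v<1\}}}{v}\Big)\diff v\right),
\qquad
F(y)=\int_{\log y}^\infty\frac{\diff v}{g(v)},\quad y>1.
\]
The function $1/g$ is integrable at infinity, and $1/g(v)=1/v+O(1)$ near $0$. Hence $r^*\in(0,\infty)$, the function $F$ is a decreasing bijection from $(1,\infty)$ onto $(0,\infty)$, and the definition of $r^*$ can be restated as
\begin{equation}\label{eq:rstar}
F(e^v)+\log v\longrightarrow\log r^*\quad\text{as }v\to0+.
\end{equation}

\begin{theorem}[Yang \cite{Yang23}]\label{th:main}
(i) We have $\sup\{r\in\mathbb R:\phi(r)<\infty\}=r^*$, and
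\[
\phi(r)=F^{-1}(\log r^*-\log r),\quad 0<r<r^*.
\]
(ii) As $x\to\infty$, we have $-\log\P(W>x)\sim r^*x$.

\smallskip\noindent
(iii) As $x\to0+$, we have $-\log\P(W<x)\sim\frac12(\log x)^2$.
\end{theorem}

The only earlier proof we know is Yang's, which we describe following its arXiv version. It takes the existence of an exponential moment from a theorem of Liu \cite{Liu00}, and then derives and solves a differential equation for $\log\phi$. For (ii), it estimates the singularity of $\phi$ at $r^*$ and applies a criterion of Benaim and Friz \cite{BF08}. That criterion rests on Karamata's theorem, the smooth variation theorem and a Tauberian theorem of exponential type \cite{BGT87}. For (iii), it analyses the differential equation on the negative half-line and applies a further Tauberian result, together with the infinite divisibility of $W$.

Our proof keeps Yang's differential equation and its integration, and needs none of the other ingredients. It rests on three observations.
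\begin{itemize}
\item By Jensen's inequality, each $W_n$ satisfies the differential equation as an \emph{inequality}. A single computation therefore gives the exponential moments, the non-degeneracy of $W$, the formula for $\phi$ and its explosion point.
\item Placing two children very near their parent has only a polynomial cost. The right tail is therefore nearly supermultiplicative, and its decay rate must be the explosion point.
\item A small value of $W$, of size about $e^{-t}$, corresponds to an empty triangle $\{(a,b)\in\mathbb R_+^2:a+b\leqslant t\}$ in the first generation. The exponent in (iii) is the area $t^2/2$ of this triangle.
\end{itemize}
The second point borrows from de Bruijn and Erd\H os \cite{dBE52} (see also \cite{FR18}) the idea of running Fekete's argument on comparable summands only, after absorbing an error term. Bounding exponential moments along the iteration of a fixed-point equation is a familiar device (see R\"osler \cite{R92}), as is bounding the left tail of a Poisson sum by a void probability. We prove everything we need from these sources.

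The walk $(\mathbf Z_n)_{n\geqslant0}$ encodes one of the branching-stable processes of Bertoin, Cortines and Mallein \cite{BCM18}, and the terminal values for that process are distributed as $W$ by \cite{Yang23}. Yang also deduced from Theorem \ref{th:main} the following statement about the density, which we include for completeness.

\begin{theorem}[Yang \cite{Yang23}]\label{th:density}
The variable $W$ is self-decomposable and has a unimodal density $f$. Moreover, $-\log f(x)\sim r^*x$ as $x\to\infty$, and $-\log f(x)\sim\frac12(\log x)^2$ as $x\to0+$.
\end{theorem}

Section \ref{se2} contains the whole proof of Theorem \ref{th:main}. Section \ref{se3} is a supplement: it extends the tail estimates to other scaling exponents and then derives Theorem \ref{th:density}.

\section{Proofs}\label{se2}

Let $\sigma_1<\sigma_2<\cdots$ be the sums $a+b$ over the atoms $(a,b)$ of $\mathbf Z_1$. They form a Poisson process with intensity $s\,\diff s$ on $(0,\infty)$, because the triangle $\{a+b\leqslant s\}$ has area $s^2/2$. Splitting at the first generation gives
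\begin{equation}\label{eq:rec}
W_0=1,\qquad W_{n+1}=\sum_{i\geqslant1}e^{-\sigma_i}W_n^{(i)},
\end{equation}
where the sequences $(W_n^{(i)})_{n\geqslant0}$ are i.i.d.\ copies of $(W_n)_{n\geqslant0}$, independent of $\mathbf Z_1$. We denote their limits by $W^{(i)}$.

We use two standard facts on Poisson processes \cite{K93}. Attaching i.i.d.\ marks to the atoms produces a Poisson process with the product intensity. If the atoms $\xi_i$ have intensity $\mu$ and $h\geqslant0$ is measurable, then the exponential formula $\log\E\exp\sum_ih(\xi_i)=\int(e^h-1)\,\diff\mu$ holds in $[0,\infty]$.

The following lemma will be applied first to $W_n$ and then to $W$.

\begin{lemma}\label{lem:comparison}
Let $X\geqslant0$ have mean $1$. Suppose that $u(t)=\log\E\exp(e^tX)$ is finite and satisfies $u''\leqslant e^u-1$ on $(-\infty,\log r^*)$. Then
\[
\E(e^{rX})\leqslant F^{-1}(\log r^*-\log r),\quad 0<r<r^*.
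\]
If $u''=e^u-1$ on $(-\infty,\log r^*)$, then equality holds.
\end{lemma}

\begin{proof}
The function $u$ is smooth, with $u>0$ and $u'>0$. Since $\E X=1$, we have $u(t)\sim u'(t)\sim e^t$ as $t\to-\infty$. Multiplying the hypothesis by $2u'$ and integrating from $-\infty$ gives $(u')^2\leqslant g(u)^2$. Thus the function $t+F(e^{u(t)})$ has derivative $1-u'/g(u)\geqslant0$. By \eqref{eq:rstar}, its limit at $-\infty$ is $\log r^*$. Therefore
\[
F(e^{u(t)})\geqslant\log r^*-t.
\]
Take $t=\log r$ and apply the decreasing function $F^{-1}$. If $u''=e^u-1$, every step is an equality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main} (i)]
Let $u_n(t)=\log\E\exp(e^tW_n)$. By \eqref{eq:rec} and the exponential formula, $u_0(t)=e^t$ and
\begin{equation}\label{eq:integral}
u_{n+1}(t)=\int_0^\infty\big(e^{u_n(t-s)}-1\big)s\,\diff s
=\int_{-\infty}^t(t-s)\big(e^{u_n(s)}-1\big)\diff s.
\end{equation}
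If $u_n$ is finite on $\mathbb R$, then it is continuous and $O(e^t)$ at $-\infty$, so $u_{n+1}$ is finite too. Hence every $u_n$ is finite. Since $(W_n)$ is a martingale, Jensen's inequality gives $u_n\leqslant u_{n+1}$. Differentiating \eqref{eq:integral} twice, we get
\[
u_{n+1}''=e^{u_n}-1\leqslant e^{u_{n+1}}-1.
\]
Lemma \ref{lem:comparison} now shows that $\sup_n\E(e^{rW_n})<\infty$ for $0<r<r^*$. So $\phi$ is finite on $(0,r^*)$ by Fatou's lemma, and $\E W=1$ by uniform integrability. It follows that, almost surely,
\begin{equation}\label{eq:fixed}
W=\sum_{i\geqslant1}e^{-\sigma_i}W^{(i)}.
\end{equation}
Indeed, Fatou's lemma applied to \eqref{eq:rec} gives ``$\geqslant$'', and both sides have mean $1$.

By \eqref{eq:fixed}, identity \eqref{eq:integral} also holds with $u(t)=\log\phi(e^t)$ in place of both $u_n$ and $u_{n+1}$. Thus $u''=e^u-1$ on $(-\infty,\log r^*)$, and the equality case of Lemma \ref{lem:comparison} gives the formula for $\phi$. The formula shows that $\phi(r)\to\infty$ as $r\uparrow r^*$. As $\phi$ is non-decreasing, it is infinite on $[r^*,\infty)$.
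\end{proof}

The remaining two parts do not use the formula for $\phi$. They use only \eqref{eq:fixed}, the equality $\E W=1$, and the fact that $r^*$ is the explosion point.

\begin{proof}[Proof of Theorem \ref{th:main} (ii)]
For $0<r<r^*$, Markov's inequality gives $\P(W>x)\leqslant\phi(r)e^{-rx}$. It therefore suffices to show, for each $r>r^*$, that $\P(W>x)$ is at least a positive constant times $e^{-rx}$.

Put $p(x)=\P(W>x+2)$. Let $2\leqslant x\leqslant y\leqslant2x$ and $z=x+y$. The interval $[0,1/z]$ contains exactly two of the $\sigma_i$ with probability $e^{-1/(2z^2)}/(8z^4)\geqslant(2z)^{-4}$. If this happens, and also $W^{(1)}>x+2$ and $W^{(2)}>y+2$, then \eqref{eq:fixed} and $z\geqslant4$ give $W>(1-1/z)(z+4)\geqslant z+2$. By independence,
\begin{equation}\label{eq:two}
p(x+y)\geqslant(2z)^{-4}p(x)p(y).
\end{equation}
To absorb the polynomial factor, set $q(x)=(9x)^{-4}p(x)$. Since $9xy-2z^2=(2x-y)(2y-x)\geqslant0$, we obtain
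\begin{equation}\label{eq:super}
q(x+y)\geqslant\Big(\frac{9xy}{2z^2}\Big)^4q(x)q(y)\geqslant q(x)q(y).
\end{equation}
Writing $n=\lfloor n/2\rfloor+\lceil n/2\rceil$, we deduce by induction that $q(ny)\geqslant q(y)^n$ for all $y\geqslant2$ and all integers $n\geqslant1$.

Now fix $r>r^*$. There is some $y\geqslant2$ with $q(y)\geqslant e^{-ry}$. Otherwise we would have $\P(W>y+2)\leqslant(9y)^4e^{-ry}$ for all $y\geqslant2$, and $\phi$ would be finite on $(0,r)$, contrary to (i). With this $y$, any $x>0$ and $n=\lceil x/y\rceil$,
\[
\P(W>x)\geqslant q(ny)\geqslant e^{-rny}\geqslant e^{-ry}e^{-rx}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main} (iii)]
We claim that, for all $t,x>0$,
\begin{equation}\label{eq:sandwich}
e^{-t^2/2}\Big(1-\frac{t+1}{xe^t}\Big)\leqslant\P(W<x)\leqslant\exp\Big(-\frac{t^2}2\,\P(W\geqslant xe^t)\Big).
\end{equation}
The event $\{\sigma_1>t\}$ has probability $e^{-t^2/2}$, and on it $W$ equals $\sum_{\sigma_i>t}e^{-\sigma_i}W^{(i)}$. This sum is independent of the event and has mean $\int_t^\infty se^{-s}\diff s=(t+1)e^{-t}$, so Markov's inequality gives the lower bound. Next, the number of indices $i$ with $\sigma_i\leqslant t$ and $W^{(i)}\geqslant xe^t$ is Poisson with mean $\frac12t^2\,\P(W\geqslant xe^t)$. By \eqref{eq:fixed}, this number is zero on $\{W<x\}$, which gives the upper bound.

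Since $\E W=1$, we have $\P(W\geqslant1)>0$. The upper bound with $x=e^{-t}$ and $t\to\infty$ then shows that $W>0$ almost surely.

Finally, fix $\varepsilon\in(0,1)$ and let $x\to0+$. Take $t=(1+\varepsilon)|\log x|$ in the lower bound, where the bracket tends to $1$. Take $t=(1-\varepsilon)|\log x|$ in the upper bound, where $\P(W\geqslant xe^t)=\P(W\geqslant x^\varepsilon)\to1$. We get
\[
(1-\varepsilon)^2+o(1)\leqslant\frac{-\log\P(W<x)}{\frac12(\log x)^2}\leqslant(1+\varepsilon)^2+o(1).
\]
As $\varepsilon$ is arbitrary, Theorem \ref{th:main} is proved.
\end{proof}

\section{Some complements on branching-stable processes}\label{se3}

\subsection{Tails for other scaling exponents}

For $\alpha>0$, consider the branching random walk whose first generation is Poisson on $\mathbb R_+^2$ with intensity $\Gamma(\alpha)^{-1}b^{\alpha-1}\,\diff a\,\diff b$. It encodes a branching-stable process with scaling exponent $-\alpha$ \cite{BCM18}. Let $W_\alpha^*$ be the terminal value of its additive martingale at $\theta=(1,1)$, and let $r_\alpha$ be the explosion point of the moment-generating function of $W_\alpha^*$. The fact that $0<r_\alpha<\infty$ appears in \cite{Yang23}, where the tails are obtained for $\alpha=1$ only. Our tail arguments need no explicit formula, so they apply to every $\alpha$.

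\begin{proposition}
For every $\alpha>0$ we have $1\leqslant r_\alpha<\infty$, and
\begin{align*}
-\log\P(W_\alpha^*>x)&\sim r_\alpha x&&\text{as }x\to\infty,\\
-\log\P(W_\alpha^*<x)&\sim\frac{|\log x|^{\alpha+1}}{\Gamma(\alpha+2)}&&\text{as }x\to0+.
\end{align*}
\end{proposition}

\begin{proof}
In this proof the notation of Section \ref{se2} refers to the new walk. Put $\beta=\alpha+1$. The mean number of $\sigma_i$ in $[0,t]$ is now $\Lambda(t)=t^\beta/\Gamma(\beta+1)$, and $\int_0^\infty e^{-ks}\diff\Lambda(s)=k^{-\beta}$. We have $\E(e^{rW_n})\leqslant(1-r)^{-1}$ for $0\leqslant r<1$. This is clear for $n=0$, and if it holds for $n$, the exponential formula gives
\[
\log\E(e^{rW_{n+1}})\leqslant\int_0^\infty\sum_{k\geqslant1}r^ke^{-ks}\,\diff\Lambda(s)=\sum_{k\geqslant1}\frac{r^k}{k^\beta}\leqslant-\log(1-r).
\]
As before, it follows that $r_\alpha\geqslant1$, that $\E W=1$ and that \eqref{eq:fixed} holds.

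For the right tail, \eqref{eq:two} holds with $(cz)^{-2\beta}$ in place of $(2z)^{-4}$, for some $c\geqslant1$ depending only on $\alpha$. Then \eqref{eq:super} holds for $q(x)=(9cx/2)^{-2\beta}p(x)$, with exponent $2\beta$ in place of $4$. The number of $i$ with $\sigma_i\leqslant1$ and $W^{(i)}\geqslant1$ is Poisson with positive mean, so $W$ is unbounded and $q(2)>0$. The bound $\P(W>2n)\geqslant q(2)^n$ now gives $r_\alpha<\infty$. The rest of the proof of (ii) applies with $r_\alpha$ in place of $r^*$.

For the left tail, \eqref{eq:sandwich} holds with $\Lambda(t)$ in place of $t^2/2$ and $e^t\int_t^\infty e^{-s}\diff\Lambda(s)$ in place of $t+1$. The last quantity is $O(t^\alpha)$ as $t\to\infty$, so the same choices of $t$ finish the proof.
\end{proof}

\subsection{Self-decomposability}

We return to $\alpha=1$. A random variable $X$ is self-decomposable if, for each $s>0$, it has the law of $e^{-s}X+Y_s$ for some $Y_s$ independent of $X$. Every self-decomposable law on $\mathbb R$ other than a point mass is absolutely continuous and, by Yamazato's theorem, unimodal \cite[Example 27.8 and Theorem 53.1]{Sato99}. That is, it has a density which is non-decreasing to the left of some point $x_0$ and non-increasing to its right. This result is used only here, and the first paragraph below is Yang's argument.

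\begin{proof}[Proof of Theorem \ref{th:density}]
Fix $s>0$, and split the sum \eqref{eq:fixed} according to whether the atom $(a,b)$ has $a\leqslant s$ or $a>s$. The two parts are independent. By translation invariance of Lebesgue measure, the second has the law of $e^{-s}W$. So $W$ is self-decomposable. It is not constant, by Theorem \ref{th:main} (ii), and hence has a unimodal density $f$.

The mode $x_0$ is positive. Otherwise $f$ would be non-increasing on $(0,\infty)$, giving $\P(W<x)\geqslant x\,\P(W<1)$ for $0<x<1$, which contradicts Theorem \ref{th:main} (iii). Monotonicity on each side of $x_0$ yields
\begin{align*}
\P(W<x)&\leqslant xf(x)\leqslant\P(W<2x),&&0<x<x_0/2,\\
\P(W>x)-\P(W>2x)&\leqslant xf(x)\leqslant x\,\P(W>x-1),&&x>x_0+1.
\end{align*}
By Theorem \ref{th:main} (ii), $\P(W>2x)=o(\P(W>x))$ as $x\to\infty$. Taking logarithms and using parts (ii) and (iii) gives both asymptotics.
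\end{proof}

\end{document}
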